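\documentclass[prb,preprint,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Exact bounds on the quantum fluctuations of the total spin of a molecular nanomagnet from the magnetic torque.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Antiferromagnetic molecular nanomagnets display torque peaks which are attributed to quantum fluctuations of the length of the total spin. This link has so far rested on a two-level model, in which the fluctuations are present by construction. In this paper we prove that the angular dependence of the torque near a twofold axis bounds these fluctuations from below. The inequality holds at any temperature, for any number of spins and any exchange couplings. It excludes thermal fluctuations, and its correction terms are controlled by two norms of the anisotropy. It becomes an equality at an isolated anticrossing in the limit of weak anisotropy.
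\end{abstract}

\maketitle

Molecular nanomagnets (MNMs) allow the quantum mechanics of a few coupled spins to be studied by measurements on a whole crystal. The best known example is the tunnelling of the magnetization \cite{Friedman96,Thomas96}, which involves the orientation of the total spin. Carretta {\it et al.} \cite{Carretta03} predicted that in the Mn-[3$\times$3] grid the length of the total spin fluctuates as well, and that this produces peaks in the torque at the field-induced level anticrossings (ACs). The peaks were observed in the grid \cite{Waldmann04} and in heterometallic rings \cite{Carretta05}, and an AC of the latter was later studied by neutron spectroscopy \cite{Carretta07}. Here we address the inverse problem, i.e. how large the quantum fluctuations {\it must} be once a torque curve has been measured.

We consider a finite cluster of spins with total spin ${\bf S}$ and Hamiltonian
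$$
H=H_{ex}+H_A-b\,{\bf n}\cdot{\bf S}.\eqno(1)
$$
The exchange term $H_{ex}$ is any operator commuting with ${\bf S}$, and $H_A$ collects the anisotropic interactions. In the last term $b=g\mu_BB>0$, and ${\bf n}=(\sin\theta,0,\cos\theta)$ is antiparallel to the applied field. Our only assumption is that $H_A$ is invariant when all spins are rotated by $\pi$ about the $z$ axis. This holds for a uniaxial crystal field plus dipolar couplings between coplanar ions, $z$ being the normal to the plane, and hence for the model of Ref.~\onlinecite{Carretta03} with a planar grid. We set $k_B=1$ and $\beta=1/T$. The Gibbs state is $\rho$, its free energy is $F$, the torque is $\tau=-\partial F/\partial\theta$, and $m=\langle{\bf n}\cdot{\bf S}\rangle$. The length of the total spin is described by the operator $\hat S\ge0$ defined by ${\bf S}^2=\hat S(\hat S+1)$.

At $T>0$ the variance of $\hat S$ is nonzero even if $\hat S$ is conserved. We therefore measure quantum fluctuations by the Wigner-Yanase skew information \cite{Wigner63},
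$$
I(\hat S)={\rm Tr}\,\rho\hat S^2-{\rm Tr}\,\rho^{1/2}\hat S\rho^{1/2}\hat S .\eqno(2)
$$
This quantity vanishes for any mixture of states with definite $S$. It is convex in $\rho$ and equals the variance for pure states, so that in every decomposition of $\rho$ into pure states the mean variance of $\hat S$ is at least $I(\hat S)$. Moreover, $4I(\hat S)$ is a lower bound on the quantum Fisher information \cite{Luo04}. An equal superposition of $S$ and $S+1$ has $I(\hat S)=1/4$.

In Ref.~\onlinecite{Carretta03} the ground state was approximated by a superposition of two levels, and the torque at $T=0$ was found to be proportional to the fluctuation of the magnetization, with an undetermined coefficient. Waldmann \cite{Waldmann07} noted that this relation omits a step-like contribution, and derived the thermodynamics of the two-level model to first order in $H_A$. Both treatments go from an assumed pair of mixed levels to the torque, and neither gives an error estimate. Model-independent lower bounds on quantum fluctuations are known, but they require the dynamical susceptibility of the observable \cite{Hauke16}, its variance together with its static response \cite{Frerot16,Huo26}, or its time correlations \cite{Abboud26}. These data are not available for $\hat S$, to which no laboratory field couples.

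In this paper we show that the information is contained in the {\it shape} of the curve $\tau(\theta)$ at fixed $b$ and $T$. From a scan between the axis and an angle $\theta>0$ we form the two energies
$$
U=\theta\,\tau(\theta)+C\theta^2,\qquad
V=\int_0^\theta\tau(\theta')\,d\theta'-\frac12C\theta^2,\eqno(3)
$$
where $C=\|[S_y,[S_y,H_A]]\|$ is an operator norm. Then, whenever $V>0$,
$$
I(\hat S)\ \ge\ \frac14\left(2-\frac UV\right)-w .\eqno(4)
$$
Here $w$ is the probability that ${\bf n}\cdot{\bf S}\ne\hat S$, i.e. that the total spin, whatever its length, is not fully polarized by the field. It is small when the Zeeman energy dominates over anisotropy and temperature. Indeed, for every $0<\alpha<1$,
$$
w\le\nu\le\max\left\{\frac{A^2}{\alpha^2b^2},\ \frac{2m}{e^{(1-\alpha)\beta b}-1}\right\},\eqno(5)
$$
where $\nu=\langle S^-S^+\rangle$, $A=\|[H_A,S^+]\|$, and the ladder operators refer to the axis ${\bf n}$. The exchange constants, the energy gaps and the number of populated levels do not enter Eqs.~(3)--(5). Upper bounds on $A$ and $C$ are sufficient, and they follow from adding the norms of one- and two-ion operators.

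The meaning of Eq.~(4) is simple. A torque growing linearly with $\theta$ has $U\ge2V$ and certifies nothing. A torque which rises steeply and saturates while $C\theta\ll\tau$ has $U\simeq V$, and forces $I(\hat S)$ to be at least about $1/4-w$. The steep variation of the torque next to the symmetry directions, visible in the calculations of Ref.~\onlinecite{Carretta03}, is thus a quantitative measure of the fluctuations.

Equation (4) is the simplest form of a sharper result. For $0\le a\le1$ we define
$$
\phi(a)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-\ln(1+r^2),\qquad r=\sqrt{\frac{1-a}{1+a}} .\eqno(6)
$$
Let $a^*$ be the largest $a\in[0,1]$ such that $(1+a)[V+T\phi(a)]\le U$. Then
$$
I(\hat S)\ge\frac\Gamma4-w,\qquad \Gamma=1-a^* .\eqno(7)
$$
The first two terms of $\phi$ sum to $\sum_{k\ge1}r^{2k}/[k(2k-1)]\ge r^2$, so that $\phi\ge0$ and Eq.~(7) implies Eq.~(4). At $T=0$, for a nondegenerate ground state and $V>0$, we also obtain
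$$
\langle\hat S^2\rangle-\langle\hat S\rangle^2\ \ge\ \frac14\left[1-\left(\frac UV-1\right)^2\right]-w .\eqno(8)
$$
We will see that Eqs.~(7) and (8) are saturated at an isolated AC.

These results can be derived by comparing the equilibrium states at the angles $\theta$ and $-\theta$. We rotate the spins so that the field stays along $z$. This leaves $\hat S$ unchanged and turns Eq.~(1) into
$$
H(\theta)=H_{ex}-bS_z+e^{i\theta S_y}H_Ae^{-i\theta S_y}.\eqno(9)
$$
The twofold rotation is represented by $\Pi=(-1)^{S_z-S_{max}}$, where $S_{max}$ is the largest total spin. The Hamiltonians $H_\pm=H(\pm\theta)$ satisfy $H_-=\Pi H_+\Pi$, and their Gibbs states are $\rho_+=\rho$ and $\rho_-=\Pi\rho\Pi$. The central quantity is the overlap
$$
a={\rm Tr}\,\rho_+^{1/2}\rho_-^{1/2},\qquad 0\le a\le1 .\eqno(10)
$$

A small overlap requires coherence between different values of $S$. Let $P_{SM}$ project on $\hat S=S$, $S_z=M$. The numbers
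$$
q(SM,S'M')={\rm Tr}\,P_{SM}\rho^{1/2}P_{S'M'}\rho^{1/2}
$$
are the squared Hilbert-Schmidt norms of the blocks $P_{SM}\rho^{1/2}P_{S'M'}$. They form a probability distribution, both marginals of which equal ${\rm Tr}\,\rho P_{SM}$. Inserting the projectors in Eqs.~(2) and (10) gives
$$
I(\hat S)=\frac12\sum q\,(S-S')^2,\qquad a=\sum q\,(-1)^{M-M'} .\eqno(11)
$$
Hence $M-M'$ is odd with probability $(1-a)/2$. The event that $M\ne S$ or $M'\ne S'$ has probability at most $2w$. Outside this event, an odd $M-M'$ implies $|S-S'|\ge1$. Therefore,
$$
I(\hat S)\ge\frac{1-a}{4}-w .\eqno(12)
$$

In order to connect $a$ with the torque we introduce $H_0=(H_++H_-)/2$. Denoting by $F_0$ and $F_\pm$ the free energies of $H_0$ and $H_\pm$, we set
$$
{\cal E}=\frac14{\rm Tr}\,(\rho_+-\rho_-)(H_--H_+),\qquad
{\cal G}=F_0-\frac{F_++F_-}{2}.\eqno(13)
$$
Concavity of the free energy gives ${\cal G}\ge0$. By symmetry, ${\cal E}=\frac12\langle H(-\theta)-H(\theta)\rangle$ and $F_\pm=F(\theta)$. Since $\|H''(\theta)\|=C$ at every angle, Taylor's formula yields the operator inequalities
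$$
H(-\theta)-H(\theta)\le-2\theta H'(\theta)+2C\theta^2,\qquad H_0\ge H(0)-\frac12C\theta^2 .
$$
Using $\tau=-\langle H'\rangle$ and the monotonicity of the free energy with respect to the Hamiltonian, we find
$$
{\cal E}\le U,\qquad{\cal G}\ge V .\eqno(14)
$$
Thus Eq.~(7) follows from Eqs.~(12) and (14) once we prove that
$$
(1+a)\,[{\cal G}+T\phi(a)]\le{\cal E}.\eqno(15)
$$

Some care is needed here, because the Golden-Thompson inequality \cite{Golden65} gives $a\ge e^{-\beta{\cal G}}$, which is the wrong direction. Its classical complements \cite{Hiai93,Carlen17} involve operator means or logarithms other than the quantities of Eq.~(13). For commuting Hamiltonians $a=e^{-\beta{\cal G}}$, and Eq.~(15) reduces to a bound between symmetric divergences with two-point extremal distributions, of a kind familiar in information theory \cite{Sason15}. For noncommuting ones $a$ can be close to 1 even if $\beta{\cal G}$ is large, and a different argument is required.

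We write
$$
X_\pm=\rho_\pm^{1/2}=Y\pm L,\qquad N={\rm Tr}\,Y^2=\frac{1+a}{2}=\frac1{1+r^2},\qquad{\rm Tr}\,L^2=Nr^2 ,
$$
and use $\sigma=Y^2/N$ as a trial state in the variational principle $F_0\le{\rm Tr}\,\sigma(H_0+T\ln\sigma)$. As $2\ln X_\pm=-\beta(H_\pm-F_\pm)$, this gives
$$
N\beta{\cal G}\le{\rm Tr}\,Y^2(2\ln Y-\ln X_+-\ln X_-)-N\ln N .
$$
On the other hand, $\rho_+-\rho_-=2(YL+LY)$, so that
$$
\beta{\cal E}={\rm Tr}\,(YL+LY)(\ln X_+-\ln X_-).
$$
By cyclicity of the trace, ${\rm Tr}\,[Y^2\pm\frac12(YL+LY)]\ln X_\pm={\rm Tr}\,YX_\pm\ln X_\pm$. The last two displayed relations then combine into
$$
N\beta{\cal G}\le\frac12\beta{\cal E}-\Psi-N\ln N,\qquad
\Psi={\rm Tr}\,Y(X_+\ln X_++X_-\ln X_--2Y\ln Y).\eqno(16)
$$
Comparison with Eq.~(6) shows that Eq.~(15) holds if
$$
\Psi\ge N\sum_{k\ge1}\frac{r^{2k}}{k(2k-1)} .\eqno(17)
$$

To prove Eq.~(17), let $R=(Y+x)^{-1}$ and $\Lambda=R^{1/2}LR^{1/2}$ for $x\ge0$. Since $X_\pm$ are positive definite, $\|\Lambda\|<1$. We insert in $\Psi$ the representation
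$$
X\ln X=\int_0^\infty\left[\frac{X}{1+x}-1+\frac{x}{X+x}\right]dx .
$$
The first two terms cancel among $X_+$, $X_-$ and $Y$. Expanding $(X_\pm+x)^{-1}=R^{1/2}(1\pm\Lambda)^{-1}R^{1/2}$, we obtain a series of nonnegative terms,
$$
\Psi=2\sum_{k\ge1}\int_0^\infty x\,{\rm Tr}\,(YR\Lambda^{2k})\,dx .
$$
The functions $\mu_k(x)={\rm Tr}\,\Lambda^{2k}={\rm Tr}\,(LR)^{2k}$ decay as $x^{-2k}$ and obey $\mu_k'=-2k\,{\rm Tr}\,R\Lambda^{2k}$. Because $YR=1-xR$, the trace under the integral equals $\mu_k+x\mu_k'/2k$. For $k=1$ the integrand is a total derivative, and $x^2\mu_1\to{\rm Tr}\,L^2$ at infinity. Integrating the other terms by parts, we find
$$
\Psi=Nr^2+\sum_{k\ge2}\frac{2k-2}{k}\int_0^\infty x\,\mu_k(x)\,dx .\eqno(18)
$$

We now apply Klein's inequality \cite{Carlen10}, which states that ${\rm Tr}\,[f(Q')-f(Q)-f'(Q)(Q'-Q)]\ge0$ for a differentiable convex function $f$ and Hermitian $Q,Q'$ with spectra in its domain. With $f(Q)=Q^k$, $Q'=\Lambda^2$ and $Q=r^2(YR)^2$ it reads
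$$
\mu_k\ge k\,r^{2k-2}\,{\rm Tr}\,\Lambda^2(YR)^{2k-2}-(k-1)\,r^{2k}\,{\rm Tr}\,(YR)^{2k}.\eqno(19)
$$
Both traces can be integrated in the eigenbasis of $Y$, whose eigenvalues we call $y_i$. The substitution $x=y_i\xi$ gives
$$
\int_0^\infty x\,{\rm Tr}\,(YR)^{2k}dx=N g_k(1),\qquad
\int_0^\infty x\,{\rm Tr}\,\Lambda^2(YR)^{2k-2}dx=\sum_{ij}|L_{ij}|^2g_k(y_j/y_i),
$$
where
$$
g_k(\zeta)=\int_0^\infty\frac{\xi\,d\xi}{(1+\xi)^{2k-1}(\zeta+\xi)},\qquad g_k(1)=\frac1{(2k-1)(2k-2)} .
$$
Putting the fractions over a common denominator, and mapping $\xi>1$ onto $\xi<1$ by $\xi\to1/\xi$, we have for $k\ge2$
$$
g_k(\zeta)+g_k(1/\zeta)-2g_k(1)=\frac{(\zeta-1)^2}{\zeta}\int_0^1\frac{(1-\xi)(\xi-\xi^{2k-2})\,d\xi}{(1+\xi)^{2k}(\zeta+\xi)(1/\zeta+\xi)}\ \ge0 .\eqno(20)
$$
As $|L_{ij}|$ is symmetric, the double sum is at least $g_k(1)\,{\rm Tr}\,L^2=g_k(1)Nr^2$. Equation (19) thus implies $\int_0^\infty x\mu_k\,dx\ge g_k(1)Nr^{2k}$, and substitution in Eq.~(18) gives Eq.~(17). This completes the proof of Eqs.~(7) and (4).

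At $T=0$ the argument is shorter. Let $\psi$ be the ground state of $H_+$ and $E$ its energy, so that $a=\langle\Pi\rangle^2$. The vectors $\psi_\pm=\frac12(1\pm\Pi)\psi$ have definite parity and squared norms $\frac12(1\pm\langle\Pi\rangle)$. Hence
$$
\langle\psi_\pm|H_0-E|\psi_\pm\rangle=\langle\psi_\pm|H_+-E|\psi_\pm\rangle=\frac14\langle\Pi\psi|H_+-E|\Pi\psi\rangle=\frac{\cal E}2 .
$$
Taking the longer vector as a trial state for $H_0$ gives $(1+\sqrt a)\,{\cal G}\le{\cal E}$. Together with Eqs.~(12) and (14), this is Eq.~(8).

It remains to estimate $w$. In terms of $K=\hat S-S_z$ one has $S^-S^+=K(2\hat S+1-K)$, which is at least $2\hat S\ge1$ whenever $K\ne0$. Therefore $w\le\nu$, and for any $S_0\ge1/2$
$$
w\le\frac{\nu}{2S_0}+{\rm Prob}(\hat S<S_0).\eqno(21)
$$
For $\nu>0$ we follow the usual proof of the energy-entropy inequality \cite{Sewell77}. Let $E_i$ and $p_i$ be the energies and the populations of the eigenstates, and assign to $\omega=E_j-E_i$ the probability $p_i|\langle j|S^+|i\rangle|^2/\nu$. The mean of $e^{-\beta\omega}$ is $\langle S^+S^-\rangle/\nu=1+2m/\nu$. The mean of $\omega$ is $\langle S^-[H,S^+]\rangle/\nu$, which does not exceed $-b+A/\sqrt\nu$ by the Schwarz inequality. Jensen's inequality then gives
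$$
b-\frac{A}{\sqrt\nu}\le T\ln\left(1+\frac{2m}{\nu}\right).\eqno(22)
$$
If $\sqrt\nu>A/\alpha b$, the left side exceeds $(1-\alpha)b$, and this proves Eq.~(5). In particular, $\nu\le A^2/b^2$ in the limit $T\to0$.

The bounds are attained in precisely the situation considered in Ref.~\onlinecite{Carretta03}. Suppose that for $H_A=0$ and $b=b_c>0$ the ground level consists of just two states, $|S,S\rangle$ and $|S+1,S+1\rangle$, and that $[S_y,H_A]$ has a nonzero matrix element between them. We replace $H_A$ by $\lambda H_A$ with small $\lambda$. At $\theta=0$ the two states have opposite $\Pi$. They therefore still cross exactly, at a field $b_c+O(\lambda)$, and remain separated from the other levels. The operator $H'(0)$ is odd under $\Pi$, so within the doublet it has only an off-diagonal element, of modulus $t\ne0$. At the crossing field the two lowest levels are analytic in $\theta$, and are displaced by $\mp t\theta+O(\theta^2)$. We let $\theta$ and $T$ tend to zero with $u=t\theta/T>0$ fixed. Then $\tau(\theta')=t\tanh(\beta t\theta')+O(\theta)$ on $[0,\theta]$, and
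$$
\beta U\to u\tanh u,\qquad\beta V\to\ln\cosh u,\qquad a\to{\rm sech}\,u .\eqno(23)
$$
Equation (6) can be rewritten as $\phi({\rm sech}\,v)=v\tanh(v/2)-\ln\cosh v$. It follows that the function $h(a)=(1+a)[\ln\cosh u+\phi(a)]$ equals $u\tanh u$ at $a={\rm sech}\,u$. Its derivative at $a={\rm sech}\,v$ is $\ln(a\cosh u)+1-v/\sinh v$, which is positive for $0<v\le u$. Hence no larger $a$ is admissible in the limit, and $\Gamma\to1-{\rm sech}\,u$. In the same limit $w=O(\lambda^2)$ by Eq.~(5), while Eq.~(2) evaluated on the doublet gives
$$
I(\hat S)\to\frac14(1-{\rm sech}\,u)+O(\lambda).\eqno(24)
$$
Thus Eq.~(7) becomes an equality as $\lambda\to0$, for every ratio of the AC gap to the temperature.

At $T=0$ we can also move away from the crossing field, so that the doublet is split by $2\epsilon$ at $\theta=0$. Let $\theta\to0$ with $\epsilon/t\theta$ fixed, and put $\Omega=(\epsilon^2+t^2\theta^2)^{1/2}$. To leading order $\tau=t^2\theta/\Omega$ and $U/V=1+|\epsilon|/\Omega$. Both sides of Eq.~(8) then equal $(\tau/2t)^2$, up to terms of order $\lambda$. The proportionality between torque and fluctuations found in Ref.~\onlinecite{Carretta03} is recovered along the whole peak as the limiting case of Eq.~(8), and its coefficient is now fixed by the data.

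A term such as $w$ cannot be avoided. For a single spin 1 with $H_A=DS_z^2$ and $b=D>0$, the levels $M=0$ and $M=1$ anticross and Eq.~(23) holds, although $\hat S$ does not fluctuate at all. In this case $w\to1/2$. The role of $w$ is to distinguish such an AC inside a multiplet from an AC between multiplets.

The constant $C$, on the contrary, can be eliminated if the magnetization is also measured. We stay in the crystal frame and take for $H_\pm$ the Hamiltonian (1) at the angles $\pm\theta$, with $0<\theta<\pi/2$. Again $H_-=\Pi H_+\Pi$, and $H_0$ now describes the cluster in an axial field $b\cos\theta$. Using $\langle S_x\rangle=m\sin\theta+(\tau/b)\cos\theta$, Eq.~(13) becomes
$$
{\cal E}=bm\sin^2\theta+\tau\sin\theta\cos\theta,\qquad
{\cal G}=\int_0^\theta\tau\,d\theta'+\int_{b\cos\theta}^b m(b',\theta=0)\,db' .\eqno(25)
$$
Equations (4), (7) and (8) hold with these measured energies in place of $U$ and $V$, provided that $w$ is the probability that $S_z\ne\hat S$. The estimate (5) applies with ladder operators referred to $z$, and with $b$, $A$, $m$ replaced by $b\cos\theta$, $A+bS_{max}\sin\theta$, $\langle S_z\rangle$. By the argument of Eq.~(11) we also have $I(S_z)\ge\Gamma/4$, which in this version contains no parameter of the Hamiltonian at all.

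Two further extensions are relevant for real crystals. The first concerns a spread of the coupling constants, which broadens a magnetization step just as an AC does. Let the molecules, labelled by $j$, share the axis $z$, and let $C$ be the largest of their norms. The values of $U$ and $V$ obtained from the average torque satisfy $U\ge\overline{(1+a_j){\cal G}_j}$ and $V\le\overline{{\cal G}_j}$, where the bar is the average over molecules. Therefore Eq.~(4) holds for the means of $I(\hat S)$ and $w$ taken with the nonnegative weights ${\cal G}_j$, and disorder of this kind cannot imitate the signal. The second concerns a twofold axis which also exchanges the ions, through a permutation ${\cal P}$ with ${\cal P}^2=1$. This is the general case for in-plane axes and for nonplanar molecules. Since ${\cal P}$ commutes with ${\bf S}$, we can replace $\Pi$ by $\Pi{\cal P}$ and add the eigenvalue of ${\cal P}$ to the labels in Eq.~(11). Equations (4), (7) and (8) are unchanged, with $w$ increased by the population of the minority eigenvalue of ${\cal P}$. This population is not covered by Eq.~(5).

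The test is most sensitive for $T/t\ll\theta\ll t/C$. In the Mn-[3$\times$3] grid, with nine spins 5/2 and $|D|=6.1$ $\mu$eV \cite{Carretta03}, the crystal field contributes $36\sqrt7\,|D|\simeq0.58$ meV to $C$ and, at $\theta=0$, $36\sqrt5\,|D|\simeq0.49$ meV to $A$. These values should be compared with $b=1.3$ meV at 11.2 T. The dipolar terms increase both constants, and the worst-case estimate (5) is then too crude for the lowest ACs. It improves at the higher ones, where the first term of Eq.~(21) decreases as $A^2/2S_0b^2$ at low $T$. Alternatively, one can use $w\le\langle K\rangle\le S_{eff}-m$, where $S_{eff}(S_{eff}+1)=\langle{\bf S}^2\rangle$ is an average that carries no assumption about coherence. We have not evaluated the inequalities on measured or computed curves for the grid.

In this paper we have turned the connection between torque and quantum fluctuations of the total spin into an exact inequality. It is valid to all orders in the anisotropy, at any temperature and for any spectrum of the exchange Hamiltonian, and the two-level picture emerges as the case in which it is saturated. An angular scan of the torque can therefore set a lower limit on the coherence between different spin multiplets, even in clusters whose Hamiltonian is too large to be diagonalized.

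\begin{thebibliography}{99}
\bibitem{Friedman96} J. R. Friedman, M. P. Sarachik, J. Tejada, and R. Ziolo, Phys. Rev. Lett. {\bf 76}, 3830 (1996).
\bibitem{Thomas96} L. Thomas {\it et al.}, Nature {\bf 383}, 145 (1996).
\bibitem{Carretta03} S. Carretta, P. Santini, E. Liviotti, N. Magnani, R. Caciuffo, T. Guidi, and G. Amoretti, arXiv:cond-mat/0310046 (2003). In that work the angle is measured from the plane of the grid.
\bibitem{Waldmann04} O. Waldmann {\it et al.}, Phys. Rev. Lett. {\bf 92}, 096403 (2004).
\bibitem{Carretta05} S. Carretta {\it et al.}, Phys. Rev. B {\bf 72}, 060403(R) (2005).
\bibitem{Carretta07} S. Carretta {\it et al.}, Phys. Rev. Lett. {\bf 98}, 167401 (2007). For a review see A. Furrer and O. Waldmann, Rev. Mod. Phys. {\bf 85}, 367 (2013).
\bibitem{Wigner63} E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA {\bf 49}, 910 (1963).
\bibitem{Luo04} S. Luo, Proc. Amer. Math. Soc. {\bf 132}, 885 (2004).
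\bibitem{Waldmann07} O. Waldmann, Phys. Rev. B {\bf 75}, 174440 (2007); arXiv:cond-mat/0703747.
\bibitem{Hauke16} P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nature Phys. {\bf 12}, 778 (2016).
\bibitem{Frerot16} I. Fr\'erot and T. Roscilde, Phys. Rev. B {\bf 94}, 075121 (2016).
\bibitem{Huo26} S. Huo, arXiv:2612.10986 (2026).
\bibitem{Abboud26} N. Abboud, Y. Guan, B. Bradlyn, and J. Noronha, arXiv:2604.09772 (2026).
\bibitem{Golden65} S. Golden, Phys. Rev. {\bf 137}, B1127 (1965); C. J. Thompson, J. Math. Phys. {\bf 6}, 1812 (1965).
\bibitem{Hiai93} F. Hiai and D. Petz, Linear Algebra Appl. {\bf 181}, 153 (1993).
\bibitem{Carlen17} E. A. Carlen and E. H. Lieb, arXiv:1709.05450 (2017).
\bibitem{Sason15} I. Sason, IEEE Trans. Inf. Theory {\bf 61}, 701 (2015).
\bibitem{Carlen10} E. A. Carlen, Contemp. Math. {\bf 529}, 73 (2010).
\bibitem{Sewell77} G. Roepstorff, Commun. Math. Phys. {\bf 53}, 143 (1977); G. L. Sewell, {\it ibid.} {\bf 55}, 53 (1977).
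\end{thebibliography}

\end{document}
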